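\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{tablesymb}[equation]{Table of Symbols}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bY}{\mathbf{Y}}
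\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fLis}{\mathfrak{Li}^{\star}}
\newcommand{\zAT}{\zeta_{A}^{\mathrm{AT}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}

\title[A direct proof of the Chang-Green-Mishiba formulae]{Logarithms of $t$-modules and a direct proof of the Chang-Green-Mishiba formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M38; Secondary 11G09}
\keywords{Multiple zeta values, Anderson-Thakur series, Carlitz multiple star polylogarithms, logarithms of $t$-modules}

\begin{document}

\begin{abstract}
Chang and Mishiba attached a logarithmic vector to each of Thakur's multiple zeta values, and Chang, Green and Mishiba expressed all of its coordinates as Taylor coefficients of explicit series. We derive their formulae directly from the functional equation of the logarithm, by means of one telescoping sum. The computation uses no dual $t$-motives, no Frobenius difference equations and no transcendence theory.
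\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CM21}, Chang and Mishiba realized every positive characteristic multiple zeta value (MZV for short), up to an explicit factor, as one coordinate of a vector $Z_{\fs}$ in the Lie algebra of a $t$-module. The other coordinates of $Z_{\fs}$ were found by Chang, Green and Mishiba \cite{CGM21}. Our purpose is to give a short and elementary proof of their theorem.

\subsection{MZV's and their deformations}
Let $A:=\FF_q[\theta]$, and let $\CC_\infty$ be the completed algebraic closure of $\FF_q(\!(1/\theta)\!)$, normalized by $|\theta|_\infty=q$. Thakur's MZV \cite{T04} at an index $\fs=(s_1,\ldots,s_r)\in\NN^r$ is
\[
\zeta_A(\fs):=\sum \frac{1}{a_1^{s_1}\cdots a_r^{s_r}},
\]
the sum being taken over monic $a_i\in A$ with $\deg a_1>\cdots>\deg a_r$. Let $t$ be a new variable, and put $\LL_0:=1$ and $\LL_n:=(t-\theta^q)\cdots(t-\theta^{q^n})$ for $n\geq1$. Two series in $t$ will appear. The first is the $t$-motivic Carlitz multiple star polylogarithm (CMSPL) at $\bu=(u_1,\ldots,u_r)\in\CC_\infty^r$,
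\begin{equation}\label{E:CMSPL}
\fLis_{\fs,\bu}:=\sum_{n_1\geq\cdots\geq n_r\geq0}\frac{u_1^{q^{n_1}}\cdots u_r^{q^{n_r}}}{\LL_{n_1}^{s_1}\cdots\LL_{n_r}^{s_r}}.
\end{equation}
The second is the Anderson-Thakur series $\zAT(\fs)$ of \eqref{E:ATseries}. Its value at $t=\theta$ is $\Gamma_\fs\zeta_A(\fs)$, where $\Gamma_\fs\in A$ is a product of Carlitz factorials. The two are related by
\begin{equation}\label{E:Deformation}
\zAT(\fs)=\sum_{\ell=1}^{T}(-1)^{\dep(\fs_\ell)-1}\,b_\ell(t)\,\fLis_{\fs_\ell,\bu_\ell},
\end{equation}
where $\dep$ denotes the length of an index and $(b_\ell,\fs_\ell,\bu_\ell)$ are the explicit triples of Chang and Mishiba (see Sec.~\ref{Sub:Triples}). We number them so that $\dep(\fs_\ell)=1$ exactly for $1\leq\ell\leq T_1$.

\subsection{Statement of the main result}
For $f=\sum_{k\geq0}a_k(t-\theta)^k$ and $m\in\NN$, write
\[
[f]_m:=(a_{m-1},\ldots,a_1,a_0)^{\tr}\in\CC_\infty^m.
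\]
Put $d_i:=s_i+\cdots+s_r$ and $\kappa:=q^{q/(q-1)}$. To a pair $(\fs,\bu)$, Chang and Mishiba \cite{CM19} attach a $t$-module $G_{\fs,\bu}$ and a point $\bv_{\fs,\bu}$ on it, both recalled in Sec.~\ref{Sub:Gsu}. The first theorem computes the logarithm of that point.

\begin{theorem}[{\cite[Thm.~1.2.1]{CGM21}}]\label{T:Log}
Let $\fs\in\NN^r$ and $\bu\in\CC_\infty^r$. Suppose that $|u_i|_\infty\leq\kappa^{s_i}$ for $i<r$ and $|u_r|_\infty<\kappa^{s_r}$. Then $\Log_{G_{\fs,\bu}}$ converges at $\bv_{\fs,\bu}$, and its value there is
\[
\bY_{\fs,\bu}:=\begin{pmatrix}Y_1\\ \vdots\\ Y_r\end{pmatrix},
\qquad
Y_i:=(-1)^{r-i}\bigl[\fLis_{(s_r,\ldots,s_i),(u_r,\ldots,u_i)}\bigr]_{d_i}.
\]
\end{theorem}

In \cite{CGM21} the $u_i$ are assumed algebraic over $\FF_q(\theta)$; this plays no role here.

Let a tilde denote reversal of a tuple, and let $\rho_\ell$ be the $\FF_q[t]$-action on $G_\ell:=G_{\widetilde{\fs}_\ell,\widetilde{\bu}_\ell}$. The $t$-module $G_\fs$ of \cite{CM21} is obtained by gluing $G_1,\ldots,G_T$ along their first $d_1$ coordinates, and $Z_\fs\in\Lie G_\fs(\CC_\infty)$ is defined in \eqref{E:Zs}. For a column vector $\bz$, let $\hat{\bz}$ consist of its first $d_1$ entries and $\bz_-$ of the remaining ones. The main theorem of \cite{CGM21} is the following.

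\begin{theorem}[{\cite[Thms.~1.2.3 and 6.2.1]{CGM21}}]\label{T:Main}
Let $\fs\in\NN^r$ be any index, and put $\bY_\ell:=\bY_{\widetilde{\fs}_\ell,\widetilde{\bu}_\ell}$. Then
\[
Z_\fs=\begin{pmatrix}
[\zAT(\fs)]_{d_1}\\[2pt]
\bigl(\partial\rho_{T_1+1}(b_{T_1+1})\bY_{T_1+1}\bigr)_-\\
\vdots\\
\bigl(\partial\rho_{T}(b_{T})\bY_{T}\bigr)_-
\end{pmatrix}.
\]
In particular, the $d_1$-th coordinate of $Z_\fs$ is $\Gamma_\fs\zeta_A(\fs)$.
\end{theorem}

The vectors $\partial\rho_\ell(b_\ell)\bY_\ell$ are written out in Corollary~\ref{C:bY}.

\subsection{Some remarks}
The difficulty lies in Theorem~\ref{T:Log}. We compare our argument with earlier ones and record what it borrows from them.

\begin{enumerate}
\item The proof in \cite{CGM21} passes to the dual $t$-motive of $G_{\fs,\bu}$ and solves a Frobenius difference equation. An exponentiation theorem of Anderson and the expansion of a product of twisted matrices then show that $\bY_{\fs,\bu}$ exponentiates to $\bv_{\fs,\bu}$. This determines the logarithm only up to a period. The period is shown to vanish by Yu's transcendence theorem \cite[Thm.~2.3]{Yu91}, combined with the convergence statement and the coordinates already known from \cite[Thm.~4.2.3]{CM21}. None of these results is used below, and the last one is reproved as part of Theorem~\ref{T:Log}.

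\item The simplest later approach that we know of is due to Green and Ngo Dac \cite{GN20}, who recover the formula for the logarithm from a general theorem on Stark units and rigid analytic trivializations. Their starting point (see \cite[Sec.~4.4]{GN20}) is a result of Angl\`es, Ngo Dac and Tavares Ribeiro \cite[Prop.~2.2]{ANT20}, which gives the coefficients of a logarithm in terms of the inverse of Frobenius on the dual $t$-motive. One could shorten this route by inserting that result into the matrix calculation of \cite{CGM21}. One would still need its proof, the identification of $G_{\fs,\bu}$ and its Lie algebra with quotients of the dual $t$-motive, and the expansion of the matrix product. Here the proof of Proposition~\ref{P:Terms} replaces all three. The results of \cite{ANT20, GN20} cover many other $t$-modules, which we do not treat.

\item The closest work in method is \cite[Prop.~3.2.1]{CM19}, which follows Anderson and Thakur \cite[Prop.~2.1.5]{AT90}. It starts from the same recursion as we do for the coefficients $P_n$ of the logarithm. There the recursion is solved by iterated commutators with the nilpotent part $N$ of $\partial\rho(t)$, and one corner entry of each block of $P_n$ is found by telescoping. Chen \cite[Sec.~3.2]{Ch20} extends this to a full row. Our telescoping sum is a version of the one in \cite{CM19}, with $\LL_n$ in place of $\LL_n|_{t=\theta}$.

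\item What we add is the observation that the recursion need not be solved. If multiplication by $N$ on the left is read as multiplication by the scalar $t-\theta$, then the commutators disappear, and a whole column of $P_n$ is as easy to follow as a corner entry. The description of the Lie algebra by truncated Taylor series is itself standard. It goes back to Anderson and Thakur \cite{AT90}, and it underlies the $d$-matrices of Papanikolas \cite{Pp}, to whom the case $r=1$ of Theorem~\ref{T:Log} is due.

\item The passage from Theorem~\ref{T:Log} to Theorem~\ref{T:Main} is formal and follows \cite[Secs.~5 and 6]{CGM21}; we give it in full. Apart from definitions, the only results we quote are the existence of the logarithm with its functional equation \cite{A86}, and the two properties of Anderson-Thakur polynomials stated in Sec.~\ref{Sub:AT}.
\end{enumerate}

\subsection{Organization of the paper}
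Section~\ref{S:Prelim} fixes notation and settles all questions of convergence. Section~\ref{S:Log} contains the main computation and the proof of Theorem~\ref{T:Log}. We verify \eqref{E:Deformation} in Section~\ref{S:AT} and deduce Theorem~\ref{T:Main} in Section~\ref{S:Zs}.

\section{Taylor expansions and $t$-modules}\label{S:Prelim}

\subsection{Notation and Gauss norms}

\begin{tablesymb}
The following notation supplements that of the introduction.
\begin{center}
\begin{tabular}{lcl}
$\NN$ & $=$ & $\{1,2,3,\ldots\}$.\\
$\wt(\fs)$ & $=$ & $s_1+\cdots+s_r$, for $\fs=(s_1,\ldots,s_r)$.\\
$B^{(n)}$ & $=$ & $(b_{ij}^{q^n})$, for a matrix or vector $B=(b_{ij})$ over $\CC_\infty$.\\
$H^{(n)}$ & $=$ & $\sum_j h_j^{q^n}t^j$, for $H=\sum_j h_jt^j\in\CC_\infty[t]$.\\
$\tau$ & $=$ & the $q$-th power operator, so that $\tau B=B^{(1)}\tau$.\\
$\TT_\theta$ & $=$ & $\{\sum_{k\geq 0} a_k(t-\theta)^k : a_k\in\CC_\infty,\ |a_k|_\infty q^k\to0\}$.
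\end{tabular}
\end{center}
\end{tablesymb}

Thus $\TT_\theta$ is the Tate algebra of the disc $|t-\theta|_\infty\leq q$, which is also the disc $|t|_\infty\leq q$. It is complete for the multiplicative Gauss norm $\|f\|:=\max_k|a_k|_\infty q^k$, and each Taylor coefficient $a_k$ is a continuous linear function of $f$. By the binomial theorem, $a_k$ is the value at $t=\theta$ of the $k$-th hyperderivative of $f$, which is how it is written in \cite[Thm.~6.2.1]{CGM21}.

For $m\geq1$ we have $|\theta-\theta^{q^m}|_\infty=q^{q^m}>\|t-\theta\|$. Hence $t-\theta^{q^m}$ is a unit of $\TT_\theta$ of norm $q^{q^m}$, and $\LL_n$ is a unit of norm $\kappa^{q^n-1}$. It follows that
\begin{equation}\label{E:Norm}
\left\|\frac{u_1^{q^{n_1}}\cdots u_r^{q^{n_r}}}{\LL_{n_1}^{s_1}\cdots\LL_{n_r}^{s_r}}\right\|
=\kappa^{\wt(\fs)}\prod_{i=1}^r\left(\frac{|u_i|_\infty}{\kappa^{s_i}}\right)^{q^{n_i}}.
\end{equation}
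Suppose that $|u_1|_\infty<\kappa^{s_1}$ and $|u_i|_\infty\leq\kappa^{s_i}$ for $i>1$. Then \eqref{E:Norm} tends to $0$ as $n_1\to\infty$, uniformly in the other $n_i$, and \eqref{E:CMSPL} has finitely many terms for each $n_1$. So \eqref{E:CMSPL} converges in $\TT_\theta$, and its terms may be grouped in any way.

\subsection{Background on $t$-modules}\label{Sub:tmodules}
A $t$-module $G=(\GG_a^d,\rho)$ over $\CC_\infty$ is given by an $\FF_q$-algebra homomorphism $\rho:\FF_q[t]\to\Mat_d(\CC_\infty)[\tau]$ such that $\partial\rho(t)=\theta I_d+N$ with $N$ nilpotent. Here $\partial$ denotes the constant term in $\tau$. By Anderson \cite{A86}, $G$ has a logarithm $\Log_G=\sum_{n\geq0}P_n\tau^n$, a formal series with $P_n\in\Mat_d(\CC_\infty)$ satisfying
\begin{equation}\label{E:FE}
P_0=I_d,\qquad \partial\rho(t)\Log_G=\Log_G\,\rho(t).
\end{equation}
Its value at $\bz\in\CC_\infty^d$ is $\sum_nP_n\bz^{(n)}$, whenever this sum converges.

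We make $\Lie G(\CC_\infty)=\CC_\infty^d$ a $\TT_\theta$-module by letting $t-\theta$ act as $N$:
\begin{equation}\label{E:Action}
\Bigl(\sum_{k\geq0}a_k(t-\theta)^k\Bigr)\cdot\bz:=\sum_{k\geq0}a_kN^k\bz.
\end{equation}
The sum on the right is finite, so $f\cdot\bz$ is continuous in $f$. For $b\in\FF_q[t]$ we have $b\cdot\bz=b(\theta I_d+N)\bz=\partial\rho(b)\bz$. The matrices $P_n$ need not commute with this action, and $f\cdot P_n\bz$ always means $f\cdot(P_n\bz)$.

\section{Taylor coefficients of $t$-motivic CMSPL's}\label{S:Log}

In this section we fix $\fs\in\NN^r$ and $\bu\in\CC_\infty^r$ and prove Theorem~\ref{T:Log}.

\subsection{The $t$-module $G_{\fs,\bu}$}\label{Sub:Gsu}
We describe the $t$-module of \cite[Sec.~3.1]{CM19} column by column. Put $d:=d_1+\cdots+d_r$ and $d_{r+1}:=0$. Divide the coordinates of $\CC_\infty^d$ into consecutive blocks of sizes $d_1,\ldots,d_r$, and let $\be_i$ be the last standard basis vector of the $i$-th block. Let $N$ be the block diagonal matrix whose diagonal blocks are the upper triangular nilpotent Jordan blocks of these sizes. Then $N^{d_i}\be_i=0$, and the standard basis of the $i$-th block is $N^{d_i-1}\be_i,\ldots,N\be_i,\be_i$, in this order.

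For $1\leq i\leq r$ put
\[
\bw_i:=\sum_{j=1}^{i}(-1)^{i-j}u_j\cdots u_{i-1}\,\be_j,\qquad \bv_i:=u_i\bw_i,
\]
where an empty product is $1$. With $\bv_0:=0$, we have
\begin{equation}\label{E:ewv}
\be_i=\bw_i+\bv_{i-1}\qquad(1\leq i\leq r).
\end{equation}
Let $E\in\Mat_d(\CC_\infty)$ be the matrix with columns
\begin{equation}\label{E:E}
EN^{d_i-1}\be_i=\bw_i,\qquad EN^k\be_i=0\quad(0\leq k<d_i-1).
\end{equation}
The $t$-module $G=G_{\fs,\bu}=(\GG_a^d,\rho)$ and its special point are then
\[
\rho(t):=\theta I_d+N+E\tau,\qquad \bv_{\fs,\bu}:=\bv_r.
\]
For $f_1,\ldots,f_r\in\TT_\theta$, the definition \eqref{E:Action} gives
\begin{equation}\label{E:Blocks}
\sum_{i=1}^r f_i\cdot\be_i=\begin{pmatrix}[f_1]_{d_1}\\ \vdots\\ {}[f_r]_{d_r}\end{pmatrix}.
\end{equation}

\subsection{The terms of the logarithm}
Write $\Log_G=\sum_nP_n\tau^n$. The next identity is algebraic and needs no bound on $\bu$.

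\begin{proposition}\label{P:Terms}
For every $n\geq0$,
\[
P_n\bv_{\fs,\bu}^{(n)}=\sum_{i=1}^r(-1)^{r-i}\Biggl(\,\sum_{n=n_r\geq\cdots\geq n_i\geq0}\frac{u_r^{q^{n_r}}\cdots u_i^{q^{n_i}}}{\LL_{n_r}^{s_r}\cdots\LL_{n_i}^{s_i}}\Biggr)\cdot\be_i.
\]
\end{proposition}

\begin{proof}
For $n\geq1$, comparing coefficients of $\tau^n$ in \eqref{E:FE} gives
\[
(\theta I_d+N)P_n=P_n(\theta^{q^n}I_d+N)+P_{n-1}E^{(n-1)}.
\]
In the notation \eqref{E:Action}, this says that for all $\bz\in\CC_\infty^d$,
\begin{equation}\label{E:Step}
(t-\theta^{q^n})\cdot P_n\bz=P_nN\bz+P_{n-1}E^{(n-1)}\bz.
\end{equation}
Apply \eqref{E:Step} successively to $\bz=\be_i,N\be_i,\ldots,N^{d_i-1}\be_i$. By \eqref{E:E}, the second term on the right vanishes at every step but the last. At the last step it equals $P_{n-1}\bw_i^{(n-1)}$, and the first term vanishes. Therefore
\begin{equation}\label{E:Key}
(t-\theta^{q^n})^{d_i}\cdot P_n\be_i=P_{n-1}\bw_i^{(n-1)}\qquad(1\leq i\leq r,\ n\geq1).
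\end{equation}

Now put
\[
X_i(n):=\LL_n^{d_{i+1}}\cdot P_n\bv_i^{(n)}\qquad(0\leq i\leq r,\ n\geq0),
\]
so that $X_0(n)=0$ and $X_r(n)=P_n\bv_{\fs,\bu}^{(n)}$. Twisting \eqref{E:ewv} gives $\be_i=\bw_i^{(n)}+\bv_{i-1}^{(n)}$. We substitute this into \eqref{E:Key} and multiply by $\LL_{n-1}^{d_i}$, obtaining
\[
\LL_n^{d_i}\cdot P_n\bw_i^{(n)}-\LL_{n-1}^{d_i}\cdot P_{n-1}\bw_i^{(n-1)}=-X_{i-1}(n)\qquad(n\geq1).
\]
These differences telescope. Since $\LL_0^{d_i}\cdot P_0\bw_i=\bw_i=\be_i-X_{i-1}(0)$, we get
\[
\LL_n^{d_i}\cdot P_n\bw_i^{(n)}=\be_i-\sum_{m=0}^nX_{i-1}(m)\qquad(n\geq0).
\]
Multiply by $u_i^{q^n}/\LL_n^{s_i}$. As $u_i\bw_i=\bv_i$ and $d_i-s_i=d_{i+1}$, the result is
\begin{equation}\label{E:Star}
X_i(n)=\frac{u_i^{q^n}}{\LL_n^{s_i}}\cdot\Bigl(\be_i-\sum_{m=0}^nX_{i-1}(m)\Bigr).
\end{equation}
Expanding $X_r(n)$ by \eqref{E:Star} for $i=r,r-1,\ldots,1$ gives the stated formula.
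\end{proof}

\begin{example}
Let $r=1$ and $s_1=2$, and put $\delta:=\theta-\theta^q$. Solving the linear equation $\delta P_1+NP_1-P_1N=E$ by hand yields
\[
P_1=\begin{pmatrix}-\delta^{-2}&-2\delta^{-3}\\ \delta^{-1}&\delta^{-2}\end{pmatrix}.
\]
The last column is $[(t-\theta^q)^{-2}]_2$, in agreement with \eqref{E:Key}.
\end{example}

\subsection{Proof of Theorem~\ref{T:Log}}
Sum the identity of Proposition~\ref{P:Terms} over $n\geq0$. By \eqref{E:Norm} and the hypothesis on $\bu$, the sum over $n$ of the $i$-th expression in parentheses converges in $\TT_\theta$ to $\fLis_{(s_r,\ldots,s_i),(u_r,\ldots,u_i)}$. Since $f\mapsto f\cdot\be_i$ is continuous, $\Log_G$ converges at $\bv_{\fs,\bu}$ and
\begin{equation}\label{E:LogValue}
\Log_G(\bv_{\fs,\bu})=\sum_{i=1}^r(-1)^{r-i}\,\fLis_{(s_r,\ldots,s_i),(u_r,\ldots,u_i)}\cdot\be_i.
\end{equation}
By \eqref{E:Blocks}, the right-hand side is $\bY_{\fs,\bu}$. \qed

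\begin{corollary}\label{C:bY}
Under the hypotheses of Theorem~\ref{T:Log}, for $b\in\FF_q[t]$ the $i$-th block of $\partial\rho(b)\bY_{\fs,\bu}$ is
\[
(-1)^{r-i}\bigl[b\,\fLis_{(s_r,\ldots,s_i),(u_r,\ldots,u_i)}\bigr]_{d_i}.
\]
\end{corollary}

\begin{proof}
Multiply \eqref{E:LogValue} by $b$ and use \eqref{E:Blocks}.
\end{proof}

\section{Anderson-Thakur series}\label{S:AT}

In this section we define the terms of \eqref{E:Deformation} and prove that identity.

\subsection{Anderson-Thakur polynomials and series}\label{Sub:AT}
Put $D_i:=\prod_{j=0}^{i-1}(\theta^{q^i}-\theta^{q^j})$ for $i\geq0$. If $m\geq0$ has base $q$ digits $m_0,m_1,\ldots$, put $\Gamma_{m+1}:=\prod_iD_i^{m_i}$, and let $\Gamma_\fs:=\Gamma_{s_1}\cdots\Gamma_{s_r}$. The Anderson-Thakur polynomials $H_m\in A[t]$ are determined by
\[
\sum_{m\geq0}\frac{H_m}{\Gamma_{m+1}|_{\theta=t}}x^m
=\Biggl(1-\sum_{i\geq0}\frac{\prod_{j=1}^i(t^{q^i}-\theta^{q^j})}{D_i|_{\theta=t}}x^{q^i}\Biggr)^{-1}.
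\]
We use two facts from \cite[Sec.~3.7]{AT90} (see also \cite{AT09}), valid for all $s\in\NN$.
\begin{itemize}
\item[(H1)] Each coefficient $h\in A$ of $H_{s-1}$ satisfies $|h|_\infty<\kappa^s$.
\item[(H2)] For $n\geq0$, the value of $H_{s-1}^{(n)}/\LL_n^s$ at $t=\theta$ is $\Gamma_s\sum_a a^{-s}$, where $a$ runs over the monic elements of $A$ of degree $n$.
\end{itemize}
The Anderson-Thakur series of $\fs\in\NN^r$ is
\begin{equation}\label{E:ATseries}
\zAT(\fs):=\sum_{n_1>\cdots>n_r\geq0}\frac{H_{s_1-1}^{(n_1)}\cdots H_{s_r-1}^{(n_r)}}{\LL_{n_1}^{s_1}\cdots\LL_{n_r}^{s_r}}.
\end{equation}
It converges in $\TT_\theta$ by (H1) and \eqref{E:Norm}. Evaluating term by term with (H2) gives
\begin{equation}\label{E:Value}
\zAT(\fs)|_{t=\theta}=\Gamma_\fs\zeta_A(\fs).
\end{equation}

\subsection{Expansion in $t$-motivic CMSPL's}\label{Sub:Triples}
Write $H_{s_i-1}=\sum_ju_{ij}t^j$ with $u_{ij}\in A$. Let $J$ be the set of $\bj=(j_1,\ldots,j_r)$ with $0\leq j_i\leq\deg_tH_{s_i-1}$, and put $\bu_\bj:=(u_{1j_1},\ldots,u_{rj_r})$ and $|\bj|:=j_1+\cdots+j_r$. For $I\subseteq\{1,\ldots,r-1\}$, form $\fs^I$ from $\fs$ by replacing the $i$-th comma with a plus sign for each $i\in I$. Form $\bu_\bj^I$ from $\bu_\bj$ by replacing the same commas with multiplication signs. The triples $(b_\ell,\fs_\ell,\bu_\ell)$, $1\leq\ell\leq T$, of \cite[Sec.~5.2]{CM21} are the members of the family
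\[
\bigl((-1)^{r-1}t^{|\bj|},\ \fs^I,\ \bu_\bj^I\bigr),\qquad \bj\in J,\quad I\subseteq\{1,\ldots,r-1\}.
\]
Each $\fs_\ell$ has weight $d_1$. By (H1), each entry $u$ of $\bu_\ell$ satisfies $|u|_\infty<\kappa^s$, where $s$ is the corresponding entry of $\fs_\ell$. Hence $\fLis_{\fs_\ell,\bu_\ell}$ converges in $\TT_\theta$, and Theorem~\ref{T:Log} applies to $(\widetilde{\fs}_\ell,\widetilde{\bu}_\ell)$.

The following lemma is \cite[Lem.~5.2.2]{CGM21}. It rests on the inclusion-exclusion argument that \cite{CM21} uses at $t=\theta$.

\begin{lemma}\label{L:Deformation}
The identity \eqref{E:Deformation} holds in $\TT_\theta$.
\end{lemma}

\begin{proof}
Expand the numerators in \eqref{E:ATseries}, and express the strict inequalities with the Kronecker delta:
\[
\zAT(\fs)=\sum_{\bj\in J}t^{|\bj|}\sum_{n_1\geq\cdots\geq n_r\geq0}\ \prod_{i=1}^{r-1}(1-\delta_{n_i,n_{i+1}})\prod_{i=1}^r\frac{u_{ij_i}^{q^{n_i}}}{\LL_{n_i}^{s_i}}.
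\]
The first product equals $\sum_I(-1)^{\#I}\prod_{i\in I}\delta_{n_i,n_{i+1}}$. Imposing $n_i=n_{i+1}$ merges two neighboring factors of the second product, multiplying their $u$'s and adding their $s$'s. Hence
\[
\zAT(\fs)=\sum_{\bj\in J}\sum_I(-1)^{\#I}\,t^{|\bj|}\,\fLis_{\fs^I,\bu_\bj^I}.
\]
This is \eqref{E:Deformation}, because $\#I=(r-1)-(\dep(\fs^I)-1)$.
\end{proof}

\section{Explicit formulae for $Z_\fs$}\label{S:Zs}

\subsection{Review of the constructions of $G_\fs$ and $Z_\fs$}
Fix $\fs\in\NN^r$ and the triples above. Recall that $G_\ell=G_{\widetilde{\fs}_\ell,\widetilde{\bu}_\ell}$. The first block of every $G_\ell$ has size $d_1$, and Sec.~\ref{Sub:Gsu} shows that
\[
\rho_\ell(t)=\begin{pmatrix}C&F_\ell\\0&R_\ell\end{pmatrix}
\]
with a $d_1\times d_1$ block $C$ that does not depend on $\ell$. This block defines the tensor power $\bC^{\otimes d_1}$ of the Carlitz module. For $\ell\leq T_1$ the other blocks are absent. The $t$-module $(G_\fs,\rho_\fs)$ and the morphism $\pi:\bigoplus_{\ell=1}^TG_\ell\to G_\fs$ are given by
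\begin{equation}\label{E:pi}
\rho_\fs(t)=\begin{pmatrix}C&F_{T_1+1}&\cdots&F_T\\ &R_{T_1+1}&&\\ &&\ddots&\\ &&&R_T\end{pmatrix},
\qquad
\pi(\bz_1,\ldots,\bz_T)=\begin{pmatrix}\hat{\bz}_1+\cdots+\hat{\bz}_T\\ (\bz_{T_1+1})_-\\ \vdots\\ (\bz_T)_-\end{pmatrix}.
\end{equation}
Block multiplication shows that $\pi$ commutes with the action of $t$. Since $\pi$ is linear, $\partial\pi$ is given by the same formula. The vector of \cite[Sec.~5.3]{CM21} is, by definition,
\begin{equation}\label{E:Zs}
Z_\fs:=\partial\pi\Bigl(\bigl(\partial\rho_\ell(b_\ell)\Log_{G_\ell}(\bv_{\widetilde{\fs}_\ell,\widetilde{\bu}_\ell})\bigr)_{1\leq\ell\leq T}\Bigr).
\end{equation}

\begin{remark}
In \cite{CM21, CGM21}, $G_\fs$ is introduced through the fiber coproduct $\mathcal{M}$ of the dual $t$-motives $M_\ell'$ of the $G_\ell$ over that of $\bC^{\otimes d_1}$, and $\pi$ is induced by the quotient map $\bigoplus_\ell M_\ell'\to\mathcal{M}$. Formula \eqref{E:pi} is this definition written in coordinates. Indeed, the coordinates on $G_\ell$ correspond to a $\sigma$-basis of $M_\ell'$ whose first $d_1$ members form the standard basis of the common submotive. The coproduct identifies these members for the various $\ell$ and keeps the others, which gives the basis of $\mathcal{M}$. The induced map therefore adds the first $d_1$ coordinates and copies the rest. Being surjective, it determines $\rho_\fs$.
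\end{remark}

\subsection{Proof of Theorem~\ref{T:Main}}
By Theorem~\ref{T:Log}, the $\ell$-th argument of $\partial\pi$ in \eqref{E:Zs} is $\partial\rho_\ell(b_\ell)\bY_\ell$. In view of \eqref{E:pi}, this gives all coordinates of $Z_\fs$ after the $d_1$-th. For the first $d_1$ coordinates, Corollary~\ref{C:bY} with $i=1$ and Lemma~\ref{L:Deformation} give
\[
\hat{Z}_\fs=\sum_{\ell=1}^T(-1)^{\dep(\fs_\ell)-1}\bigl[b_\ell\,\fLis_{\fs_\ell,\bu_\ell}\bigr]_{d_1}=\bigl[\zAT(\fs)\bigr]_{d_1}.
\]
The last entry of this vector is $\Gamma_\fs\zeta_A(\fs)$ by \eqref{E:Value}. \qed

\medskip
We also recover the formula of \cite[Sec.~6.2]{CGM21} for the multiples of $Z_\fs$.

\begin{corollary}
For $c\in\FF_q[t]$, the vector $\partial\rho_\fs(c)Z_\fs$ is given by the formula of Theorem~\ref{T:Main} with $c\,\zAT(\fs)$ in place of $\zAT(\fs)$ and $cb_\ell$ in place of $b_\ell$.
\end{corollary}

\begin{proof}
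Since $\pi$ is a morphism of $t$-modules, applying $\partial\rho_\fs(c)$ to \eqref{E:Zs} replaces each $b_\ell$ by $cb_\ell$. The proof above then applies with \eqref{E:Deformation} multiplied by $c$.
\end{proof}

\begin{thebibliography}{CGM21}

\bibitem[A86]{A86}
G.~W. Anderson, \textit{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[AT90]{AT90}
G.~W. Anderson and D.~S. Thakur, \textit{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem[AT09]{AT09}
G.~W. Anderson and D.~S. Thakur, \textit{Multizeta values for $\FF_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. IMRN (2009), no.~11, 2038--2055.

\bibitem[ANT20]{ANT20}
B.~Angl\`es, T.~Ngo Dac and F.~Tavares Ribeiro, \textit{On special $L$-values of $t$-modules}, Adv. Math. \textbf{372} (2020), 107313.

\bibitem[CGM21]{CGM21}
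C.-Y. Chang, N.~Green and Y.~Mishiba, \textit{Taylor coefficients of Anderson-Thakur series and explicit formulae}, Math. Ann. \textbf{379} (2021), 1425--1474; arXiv:1902.06879.

\bibitem[CM19]{CM19}
C.-Y. Chang and Y.~Mishiba, \textit{On multiple polylogarithms in characteristic $p$: $v$-adic vanishing versus $\infty$-adic Eulerianness}, Int. Math. Res. Not. IMRN (2019), no.~3, 923--947; arXiv:1511.03490.

\bibitem[CM21]{CM21}
C.-Y. Chang and Y.~Mishiba, \textit{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102; arXiv:1710.10849.

\bibitem[Ch20]{Ch20}
Y.-T. Chen, \textit{Integrality of $v$-adic multiple zeta values}, arXiv:2001.01855.

\bibitem[GN20]{GN20}
N.~Green and T.~Ngo Dac, \textit{On log-algebraic identities for Anderson $t$-modules and characteristic $p$ multiple zeta values}, arXiv:2007.11060.

\bibitem[Pp]{Pp}
M.~A. Papanikolas, \textit{Log-algebraicity on tensor powers of the Carlitz module and special values of Goss $L$-functions}, manuscript, as cited in \cite{CGM21}.

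\bibitem[T04]{T04}
D.~S. Thakur, \textit{Function field arithmetic}, World Scientific, River Edge, NJ, 2004.

\bibitem[Yu91]{Yu91}
J.~Yu, \textit{Transcendence and special zeta values in characteristic $p$}, Ann. of Math. (2) \textbf{134} (1991), 1--23.

\end{thebibliography}

\end{document}
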